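\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle#1\rangle}

\begin{document}

\title[Higher order mean curvature and null convergence]{Spacelike hypersurfaces of constant higher order mean curvature and the null convergence condition}
\author{Claude}
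\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which curvature bounds force a spacelike hypersurface of constant $k$-mean curvature in a generalized Robertson-Walker spacetime to be a slice. Under the sectional form of the null convergence condition, every complete spacelike hypersurface in a slab that satisfies an elliptic relation between its principal curvatures is a slice or a round sphere of de Sitter space. Under the null convergence condition itself, which suffices for the mean curvature, uniqueness fails for all $3\leq k\leq n$. Together these results give necessary and sufficient conditions for uniqueness in spatially closed expanding spacetimes.
\end{abstract}
\maketitle

\section{Introduction}

A generalized Robertson-Walker (GRW) spacetime $-I\times_\rho\p^n$ carries a preferred family of spacelike hypersurfaces, the slices $\{t\}\times\p$. Since the work of Al\'ias, Romero and S\'anchez \cite{ARS}, a central problem has been to decide when these are the only ones with constant mean curvature, or with constant $k$-mean curvature $H_k$. For the mean curvature the natural hypothesis is the null convergence condition (NCC), which says that, for some constant $K$,
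\begin{equation}\label{NCC}
\Ric_\p\geq(n-1)K\qquad\text{and}\qquad\rho^2(\log\rho)''\leq K .
\end{equation}
Montiel \cite{Mo} proved that under \eqref{NCC} a compact spacelike hypersurface of constant mean curvature is a slice or a round sphere of de Sitter space.

Al\'ias and Colares \cite[Theorem 9.2]{AC} obtained the same conclusion for $H_k$, provided that $\rho'$ does not vanish on the hypersurface and that the \emph{strong} NCC holds:
\begin{equation}\label{SNCC}
\sec_\p\geq K\qquad\text{and}\qquad\rho^2(\log\rho)''\leq K .
\end{equation}
Al\'ias, Impera and Rigoli \cite[Theorem 5]{AIR} showed that no assumption on the fiber is needed if $(\log\rho)''\leq0$: a compact spacelike hypersurface with constant $H_k$, $2\le k\le n$, lying in a slab where $\rho'\neq0$, is then a slice. They also extended the theorem of Al\'ias and Colares to complete hypersurfaces in a slab \cite[Theorem 19]{AIR}. For this they assumed that $\p$ has constant curvature, that $\rho'$ does not change sign, that the inequality on $\rho$ is strict, that the mean curvature and the hyperbolic angle are bounded, and that a growth condition implying parabolicity holds. These results leave two questions. Is the NCC, which is the physically meaningful condition, enough for $H_k$? And which of the auxiliary hypotheses are really needed? We answer both.

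In Sections \ref{compact} and \ref{complete} we show that under the strong NCC none of the auxiliary hypotheses is needed, and that $H_k$ can be replaced by any elliptic function of the principal curvatures, with no concavity or divergence structure (Theorem \ref{thmcomplete}):
\begin{quote}\it
In a GRW spacetime obeying \eqref{SNCC}, every complete spacelike elliptic Weingarten hypersurface contained in a slab is a slice or a round sphere of de Sitter space.
\end{quote}
The proof uses neither Minkowski formulae nor the operators $L_k$. It is a maximum principle for a function of two points, which in de Sitter space amounts to Alexandrov reflection \cite{Al} but requires no symmetry of the fiber. Two-point arguments of this general type are used in \cite{IL,AnC,AX}. The new ingredients here are the function \eqref{Z} and the inequalities of Lemma \ref{key}.

In Section \ref{counter} we answer the first question in the negative, for all $3\leq k\leq n$ (Theorem \ref{thmcounter}):
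\begin{quote}\it
Suppose that $\rho'(t_0)>0$ and $(\log\rho)''(t_0)>0$ for some $t_0$. For every $K>0$ there is a metric on $\Sph^n$ with $\Ric>(n-1)K$ such that $-I\times_\rho\Sph^n$ contains a compact, strictly convex spacelike hypersurface with constant $H_k$ which is not totally umbilical.
\end{quote}
This applies, for instance, to $\rho=\cosh t$ and to the Gauss-Kronecker curvature in four-dimensional spacetimes. In particular the theorem of Al\'ias and Colares does not hold with \eqref{NCC} in place of \eqref{SNCC}, which is the form in which it is recalled in \cite[Section 3]{AIR}. The construction uses thin cross sections to absorb negative Ricci terms, a device familiar from examples such as those of \cite{CN}.

Finally, in Section \ref{further} we deduce necessary and sufficient conditions for the uniqueness of compact hypersurfaces when $\rho'\neq0$ (Corollary \ref{sharp}). A Ricci bound on the fiber is as good as a sectional bound when $k\leq2$, and is of no use at all when $k\geq3$. In the latter case the condition $(\log\rho)''\leq0$ of \cite{AIR} is also necessary.

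\section{Preliminaries}\label{prel}

Manifolds are smooth, connected and without boundary, and $n\geq2$. The spacetime $-I\times_\rho\p^n$ is $I\times\p$ with the metric $-dt^2+\rho(t)^2\pair{,}_\p$, and a slab is a set $[t_1,t_2]\times\p$ with $[t_1,t_2]\subset I$. Let $\Sigma^n$ be an immersed spacelike hypersurface with future-pointing unit normal $N$. The principal curvatures $\kappa_1,\dots,\kappa_n$ are the eigenvalues of $B=\overline\nabla N$, and $\binom nkH_k$ is their $k$-th elementary symmetric function. On a slice they all equal $\HH=\rho'/\rho$. We say that $\Sigma$ is a slice if its image is one, and that it is strictly convex if $B>0$.

\begin{definition}
Let $\Gamma\subset\R^n$ be open and symmetric, with $\Gamma+[0,\infty)^n\subset\Gamma$. Let $W$ be a smooth symmetric function on $\Gamma$ with $\partial_iW>0$ for all $i$, and let $(c,\dots,c)\in\Gamma$. We call $\Sigma$ an \emph{elliptic Weingarten hypersurface} if, for some such data and possibly after reversing time,
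\[
(\kappa_1,\dots,\kappa_n)\in\Gamma,\qquad W(\kappa_1,\dots,\kappa_n)=W(c,\dots,c)\qquad\text{on }\Sigma .
\]
\end{definition}

We also regard $W$ as a smooth function of the symmetric operator $B$. Its derivative is positive definite, and $B<B'$ implies $W(B)<W(B')$. Hypersurfaces of constant mean curvature are examples. So are those on which $H_k$ is a positive constant and which have an elliptic point, that is, a point where $B$ is definite with the appropriate sign; here $\Gamma$ is the G{\aa}rding cone \cite{Ga}. For $k=2$ no elliptic point is needed.

We use the conformal time $\tau=\int dt/\rho$, and regard $\omega=1/\rho$ and $\HH$ as functions of $\tau$. Primes on $\omega$ and $\HH$ denote $\tau$-derivatives. The metric becomes $\omega^{-2}(-d\tau^2+\pair{,}_\p)$, and
\[
\omega'=-\HH,\qquad\omega''+K\omega=\omega\,\bigl(K-\rho^2(\log\rho)''\bigr).
\]
The projection $\Sigma\to\p$ is a local diffeomorphism. Let $g$ be the pull-back of $\pair{,}_\p$ and let $u=\tau|_\Sigma$. Gradients, Hessians and the distance $d$ refer to $g$. The induced metric is $\omega^{-2}\hat g$, where $\hat g=g-du^2$. Hence \emph{if $\Sigma$ is complete and lies in a slab, then $g$ is complete and $u$ is bounded.} Write $|\nabla u|=\tanh\theta$. The formula for the second fundamental form of a graph in a product, followed by the conformal change, gives
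\begin{equation}\label{shape}
\hat g(BX,X)=\cosh\theta\,\bigl(\omega\,\nabla^2u(X,X)+\HH\,\hat g(X,X)\bigr).
\end{equation}
At a minimum of $u$ we have $B\geq\HH$. Thus a compact hypersurface with constant $H_k$ on which $\rho'\neq0$ is always elliptic Weingarten.

\section{Uniqueness of compact spacelike hypersurfaces}\label{compact}

\begin{theorem}\label{thmcompact}
Let $\Sigma$ be a compact spacelike elliptic Weingarten hypersurface in a slab where \eqref{SNCC} holds with $K>0$. If $\Sigma$ is not a slice, then $\p$ has constant curvature $K$ and $\rho^2(\log\rho)''=K$ along $\Sigma$. In that case the spacetime is locally de Sitter along $\Sigma$, and $\Sigma$ is a totally umbilical round sphere.
\end{theorem}

Rescaling $\pair{,}_\p$ and $\rho$, we may assume $K=1$, so that $\omega''+\omega\geq0$. Then $(\Sigma,g)$ has diameter at most $\pi$. Since $\max|\nabla u|<1$, the range of $u$ has length less than $\pi$. For $\tau_1<\tau_2$ in this range put
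\begin{gather*}
\delta=\tau_2-\tau_1,\qquad\sigma=\int_{\tau_1}^{\tau_2}\omega^{-2}d\tau,\qquad\omega_j=\omega(\tau_j),\qquad z_j=\frac{\sin\delta}{\omega_j^2\,\sigma},\\
w_1=-\omega'(\tau_1),\qquad w_2=\omega'(\tau_2).
\end{gather*}

\begin{lemma}\label{sturm}
We have $z_1z_2\leq1$, with equality only if $\omega''+\omega=0$ on $[\tau_1,\tau_2]$. Moreover $w_j\sin\delta\geq\omega_j(\cos\delta-z_j)$ for $j=1,2$.
\end{lemma}

\begin{proof}
A positive solution of $f''+f=0$ satisfies $\int_{\tau_1}^{\tau_2}f^{-2}=\sin\delta/(f(\tau_1)f(\tau_2))$. The solution with the same boundary values as $\omega$ lies above $\omega$, because $\delta<\pi$. This gives the first assertion.

The solution $f$ with the same Cauchy data as $\omega$ at $\tau_2$ lies below $\omega$, and $f(\tau_1)=\omega_2\cos\delta-w_2\sin\delta$. If $f(\tau_1)>0$, then $f>0$ on $[\tau_1,\tau_2]$ and $\sigma\leq\sin\delta/(f(\tau_1)\omega_2)$. So in any case $f(\tau_1)\leq\omega_2z_2$. The case $j=1$ is symmetric.
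\end{proof}

For $\mu>0$ define $D=D_\mu(\tau_1,\tau_2)\in(\delta,\pi]$, where possible, by
\begin{equation}\label{D}
\cos\delta-\cos D=\mu\,\sigma\sin\delta .
\end{equation}
Then $\sin^2(D/2)$ is $\delta^2$ times a smooth positive symmetric function of $(\tau_1,\tau_2)$. So where $D<\pi$, it extends across the diagonal as a smooth antisymmetric function, and on the diagonal $\partial_2D=-\partial_1D=(1+2\mu\omega^{-2})^{1/2}$. For $\delta<D<\pi$ set
\[
q=\frac{1-\cos\delta\cos D}{\cos\delta-\cos D},\qquad r=\sqrt{q^2-1}=\frac{\sin\delta\sin D}{\cos\delta-\cos D}.
\]
These satisfy
\begin{equation}\label{qr}
r\sin\delta\cot D=q\cos\delta-1,\qquad r\sin\delta/\sin D=q-\cos\delta .
\end{equation}
Let dots denote derivatives along a line with direction $(-\xi_1,\xi_2)$ in the $(\tau_1,\tau_2)$-plane, so that $\dot\delta=\xi_1+\xi_2$. Differentiating \eqref{D} twice gives
\begin{equation}\label{Dder}
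\begin{split}
\dot D&=\sum_j\frac{q+z_j}{r}\,\xi_j,\\
\ddot D&=(\dot\delta^2-\dot D^2)\cot D+\frac2r\Bigl(\dot\delta\cot\delta\sum_jz_j\xi_j-\sum_j\frac{z_jw_j}{\omega_j}\,\xi_j^2\Bigr).
\end{split}
\end{equation}
In particular $-\partial_1D>1$ and $\partial_2D>1$. For $\lambda\in[\frac12,1]$ define
\[
\tanh\theta_j=\lambda/|\partial_jD|,\qquad\ch_j=\cosh\theta_j,\qquad\sh_j=\sinh\theta_j,\qquad a_j=\sqrt{\omega_j\sh_j},
\]
and, with $\xi_\pm=(\mp a_1\sh_1,a_2\sh_2)$ and $0<d<\pi$,
\begin{align*}
T(\lambda,d)&=-w_1\ch_1-w_2\ch_2+\frac{(a_1^2+a_2^2)\cos d-2a_1a_2}{\sin d},\\
R_\pm(\lambda)&=-w_1\ch_1-w_2\ch_2-\lambda^{-1}\Hess D(\xi_\pm,\xi_\pm).
\end{align*}
These quantities will bound the difference between the second fundamental forms at two points.

\begin{lemma}\label{key}
We have $T(1,D)\leq0$, and $\frac{1+\vartheta}2R_+(1)+\frac{1-\vartheta}2R_-(1)\leq0$ for some $\vartheta\in[0,1]$.
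\end{lemma}

\begin{proof}
Let $Q_j=(1+2qz_j+z_j^2)^{1/2}$. For $\lambda=1$ we have $\sh_j=r/Q_j$, $\ch_j=(q+z_j)/Q_j$ and $a_j^2=r\omega_j/Q_j$. By \eqref{Dder},
\begin{align*}
R_\pm(1)={}&\sum_j\Bigl[-w_j\ch_j+a_j^2\cot D+\frac{2z_j\sh_j^2}{Q_j}(w_j-\omega_j\cot\delta)\Bigr]\\
&\pm2a_1a_2\Bigl[(\ch_1\ch_2-\sh_1\sh_2)\cot D-\frac{z_1+z_2}{r}\,\sh_1\sh_2\cot\delta\Bigr].
\end{align*}
The coefficient of $w_j$ is negative both in $T$ and in $R_\pm$, since $(q+z_j)Q_j^2>2q^2z_j>2r^2z_j$. By Lemma \ref{sturm} we may therefore replace $w_j$ by $\omega_j(\cos\delta-z_j)/\sin\delta$. After this substitution, \eqref{qr} gives
\begin{align*}
(-w_j\ch_j+a_j^2\cot D)\sin\delta&=\frac{\omega_j}{Q_j}\bigl(z_j^2-1+z_j(q-\cos\delta)\bigr),\\
\frac{2z_j\sh_j^2}{Q_j}(w_j-\omega_j\cot\delta)\sin\delta&=-\frac{2r^2\omega_jz_j^2}{Q_j^3}.
\end{align*}
Likewise, the last bracket in $R_\pm(1)$, multiplied by $r\sin\delta$, equals
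\[
\frac{(q\cos\delta-1)(1+z_1z_2)-(q-\cos\delta)(z_1+z_2)}{Q_1Q_2}.
\]

Write $z_j=e^{-\alpha_j}$ with $\alpha_1=\alpha+\nu$ and $\alpha_2=\alpha-\nu$. Lemma \ref{sturm} says that $\alpha\geq0$. Put
\[
U=\cosh\alpha,\quad V=\cosh\nu,\quad\beta_j=\frac{\sqrt{z_j}}{Q_j}=(2q+2\cosh\alpha_j)^{-1/2},\quad\mathcal S=\sum_j\beta_j\sinh\alpha_j .
\]
With $\omega_0=(\sin\delta/\sigma)^{1/2}$ we have $\omega_j/Q_j=\omega_0\beta_j/z_j$, and the formulas above become
\begin{align}
\frac{\sin\delta}{\omega_0}\,T(1,D)\leq{}&T_0(q):=-2\mathcal S+(q-\cos\delta)\bigl(\beta_1+\beta_2-2e^\alpha\sqrt{\beta_1\beta_2}\bigr),\label{T0}\\
\frac{\sin\delta}{\omega_0}\,R_\pm(1)\leq{}&-2\mathcal S+(q-\cos\delta)(\beta_1+\beta_2)-2r^2(\beta_1^3+\beta_2^3)\label{R0}\\
&\pm4e^\alpha(\beta_1\beta_2)^{3/2}\bigl[r^2U-(q-\cos\delta)(qU+V)\bigr].\notag
\end{align}
Now $\beta_1^{-2}+\beta_2^{-2}=4(q+UV)$ and $\beta_1^{-2}-\beta_2^{-2}=4\sinh\alpha\sinh\nu$. Hence
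\[
\frac{|\beta_1-\beta_2|}{\beta_1+\beta_2}\leq\frac{|\beta_1^{-2}-\beta_2^{-2}|}{\beta_1^{-2}+\beta_2^{-2}}=\frac{\sinh\alpha\,|\sinh\nu|}{q+UV}\leq\tanh\alpha .
\]
It follows that $\beta_1+\beta_2\leq2U\sqrt{\beta_1\beta_2}$ and that
\begin{equation}\label{S}
\mathcal S=(\beta_1+\beta_2)V\sinh\alpha+(\beta_1-\beta_2)U\sinh\nu\geq(\beta_1+\beta_2)\frac{qV+U}{q+UV}\sinh\alpha .
\end{equation}
Therefore, for every $q\geq1$,
\begin{equation}\label{Tneg}
T_0(q)\leq0,\qquad\text{with strict inequality if }z_1z_2<1 .
\end{equation}

For the second assertion take
\[
\vartheta=\frac{\beta_1+\beta_2}{4e^\alpha(\beta_1\beta_2)^{3/2}(qU+V)}\leq\frac{\beta_1^{-2}+\beta_2^{-2}}{4e^\alpha(qU+V)}=\frac{q+UV}{e^\alpha(qU+V)}\leq1 .
\]
In the corresponding average of \eqref{R0} the terms containing $\cos\delta$ cancel. Also
\[
2(\beta_1^3+\beta_2^3)\geq2\beta_1\beta_2(\beta_1+\beta_2)\geq\frac{\beta_1+\beta_2}{q+UV}.
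\]
So the average is at most
\[
-2\mathcal S+r^2(\beta_1+\beta_2)\Bigl(\frac U{qU+V}-\frac1{q+UV}\Bigr)
=-2\mathcal S+\frac{(\beta_1+\beta_2)\,r^2V\sinh^2\alpha}{(q+UV)(qU+V)}.
\]
This is nonpositive by \eqref{S}, because $r^2\sinh\alpha\leq q(qU+V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcompact}]
Suppose that $u$ is not constant. On the pairs $(x,y)$ with $\tau_1=u(x)<\tau_2=u(y)$ consider
\begin{equation}\label{Z}
Z(x,y)=\frac{\cos\delta-\cos d(x,y)}{\sigma\sin\delta}.
\end{equation}
Since $\delta\leq d\max|\nabla u|$, the numerator is bounded below by a positive multiple of $d^2$. Hence $\mu_0=\inf Z>0$.

\smallskip
\emph{Step 1. The infimum is attained at a pair with $d=\pi$.}
Suppose not. By compactness there is $\eta>0$ such that $Z\leq\mu_0+\eta$ implies $d\leq\pi-\eta$. Let
\[
\varphi(d)=d-\eps(e^{\Lambda d}-1),
\]
where $\Lambda\geq1$ is large and $\eps>0$ is small depending on $\Lambda$. Define $Z_\eps$ by replacing $d$ with $\varphi(d)$ in \eqref{Z}. As $\eps\to0$ we have $Z_\eps/Z\to1$ uniformly, so $\mu=\inf Z_\eps\to\mu_0$. By the definition of $\mu$,
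\begin{equation}\label{touch}
\varphi(d(x,y))\geq D_\mu(u(x),u(y))\qquad\text{whenever }u(x)<u(y).
\end{equation}

The infimum $\mu$ is attained. Otherwise a minimizing sequence converges to a point $(x_0,x_0)$, and expanding $Z_\eps$ shows that $|\nabla u(x_0)|\,\partial_2D\geq\varphi'(0)$, with $\partial_2D$ evaluated on the diagonal. Apply \eqref{touch} to the points $\exp_{x_0}(\mp s\nabla u/|\nabla u|)$. The right side is odd in $s$, so it is at least $2s\varphi'(0)+O(s^3)$. The left side is $2s\varphi'(0)+2s^2\varphi''(0)+O(s^3)$. This is impossible, since $\varphi''(0)<0$.

Let $(x,y)$ be a minimizing pair. Then $d=d(x,y)\leq\pi-\eta$ and $D=\varphi(d)$. Put $\lambda=\varphi'(d)$, and let $\gamma$ be a unit speed minimizing geodesic from $x$ to $y$. For a vector field $J$ along $\gamma$ with end values $X$ and $Y$, let $\ell(s)$ be the length of the curve $\exp(sJ)$. By \eqref{touch}, the function
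\[
\varphi(\ell(s))-D\bigl(u(\exp sX),u(\exp sY)\bigr)
\]
has a local minimum at $s=0$. Its first derivative gives $\nabla u(x)=\tanh\theta_1\,\gamma'$ and $\nabla u(y)=\tanh\theta_2\,\gamma'$.

Identify $\R^{n-1}$ with the space of parallel normal fields along $\gamma$. For a unit vector $\zeta=(\zeta_1,\zeta')\in\R\times\R^{n-1}$ and a choice of sign, take
\[
X=a_1(\mp\zeta_1\ch_1\gamma'+\zeta'),\qquad Y=a_2(\zeta_1\ch_2\gamma'+\zeta').
\]
The maps $\zeta\mapsto X/a_1$ and $\zeta\mapsto Y/a_2$ are $\hat g$-orthonormal frames. Let $B_x$ and $B_y$ be the matrices of $B$ in these frames. By \eqref{shape},
\[
\coth\theta_1\nabla^2u(X,X)=B_x(\zeta,\zeta)-w_1\ch_1,\qquad\coth\theta_2\nabla^2u(Y,Y)=B_y(\zeta,\zeta)+w_2\ch_2 .
\]
Choose $J$ with normal part $f\zeta'$, where $f''+f=0$, $f(0)=a_1$ and $f(d)=a_2$. Since $\sec\geq1$,
\[
\ell'(0)=\zeta_1(a_2\ch_2\pm a_1\ch_1),\qquad\ell''(0)\leq|\zeta'|^2\,\frac{(a_1^2+a_2^2)\cos d-2a_1a_2}{\sin d}.
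\]
The second derivative test, divided by $\lambda$, now reads
\begin{equation}\label{compare}
B_y-B_x\leq\operatorname{diag}\Bigl(R_\pm(\lambda)+\frac{\varphi''(d)}\lambda(a_2\ch_2\pm a_1\ch_1)^2,\ T(\lambda,d),\dots,T(\lambda,d)\Bigr).
\end{equation}

Put $\eps'=\eps\Lambda e^{\Lambda d}$. Then $1-\lambda=\eps'$, $0\leq d-D\leq\eps'$ and $\varphi''(d)=-\Lambda\eps'$. The triple $(\mu,\tau_1,\tau_2)$ lies in the compact set
\[
\mu_0/2\leq\mu\leq2\mu_0,\qquad\min u\leq\tau_1\leq\tau_2\leq\max u,\qquad D\leq\pi-\eta,
\]
which does not depend on $\Lambda$ or $\eps$. On this set $a_j$, $\ch_j$ and $R_\pm$ are smooth functions of the triple and of $\lambda$, and $a_j>0$. The last term of $T$ is
\[
(a_1-a_2)^2/\sin d-(a_1^2+a_2^2)\tan(d/2).
\]
Its derivatives in $\lambda$ and $d$ are bounded for $D\leq d\leq\pi-\eta$, because $a_1-a_2$ is $\delta$ times a smooth function and $\delta\leq d$. By Lemma \ref{key}, therefore, $T(\lambda,d)\leq C\eps'$, with $C$ independent of $\Lambda$ and $\eps$. For the $\vartheta\geq0$ of that lemma, the average of $(a_2\ch_2\pm a_1\ch_1)^2$ is at least $a_2^2\ch_2^2\geq1/C$. Thus, for one of the two signs, \eqref{compare} gives
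\[
B_y\leq B_x+\eps'\operatorname{diag}(C-\Lambda/C,\ C,\dots,C).
\]
The derivative of $W$ is uniformly positive definite on the compact set of values of $B$. Taking first $\Lambda$ large and then $\eps$ small, we get $W(B_y)<W(B_x)$, a contradiction.

\smallskip
\emph{Step 2. The antipodal pair.}
By Step 1 the diameter of $(\Sigma,g)$ is $\pi$, so it is the unit sphere of $\R^{n+1}$ by the maximal diameter theorem \cite{Ch}. The minimizing pair has $y=-x$. Let $G(\tau_1,\tau_2)=\cos\delta-\mu_0\sigma\sin\delta$. Then
\begin{equation}\label{G}
G(u(x'),u(y'))\geq x'\cdot y'\geq-1\qquad\text{whenever }u(x')<u(y'),
\end{equation}
with equality throughout at $(x,y)$. There
\[
\partial_1G=(1+z_1)\cot(\delta/2)>0,\qquad\partial_2G=-(1+z_2)\cot(\delta/2)<0 .
\]
By \eqref{G}, $u$ cannot take values slightly above $\tau_2$ or slightly below $\tau_1$. Hence $[\tau_1,\tau_2]$ is the whole range of $u$. Again by \eqref{G}, $x$ is the only minimum point of $u$ and $y$ is the only maximum point.

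Let $e\perp x$ be a unit vector, and now put $a_j^2=\omega_j/(1+z_j)$. For $x'=\exp_x(sa_1e)$ and $y'=\exp_y(sa_2e)$ we have $x'\cdot y'=-\cos(s(a_1+a_2))$. The second derivative of \eqref{G}, together with \eqref{shape} and Lemma \ref{sturm}, gives
\[
B_y(e,e)-B_x(e,e)\leq-w_1-w_2-(a_1+a_2)^2\tan(\delta/2)\leq\frac{\omega_0}{\sin\delta}\,T_0(1).
\]
Since $W(B_y)=W(B_x)$, \eqref{Tneg} forces $z_1z_2=1$. Hence $\omega''+\omega=0$ on the range of $u$.

\smallskip
\emph{Step 3. De Sitter space.}
After a homothety, $\Sigma$ is now a compact spacelike hypersurface of the de Sitter space $\{\pair{p,p}=1\}\subset\R^{n+2}_1$. Each future unit timelike vector $\mathbf e$ presents this space as $-\R\times_{\cosh t}\Sph^n$, with $\sinh t=-\pair{p,\mathbf e}$, and $\Sigma$ is then a graph over $\Sph^n$.

Consider the seminorm $\mathbf v\mapsto\osc_\Sigma\pair{p,\mathbf v}$. It is positive on nonzero null vectors $(v_0,v)$, because $\pair{p,\mathbf v}$ has opposite signs over the points $\pm v/|v|$. It therefore attains its minimum among future unit timelike vectors at some $\mathbf e$.

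If this minimum is positive, apply Steps 1 and 2 to the splitting defined by $\mathbf e$. The height has a unique maximum and a unique minimum, over antipodal points $y$ and $-y$ of $\Sph^n\subset\mathbf e^\perp$. Along $\cosh s\,\mathbf e+\sinh s\,y$ the oscillation then has derivative $-\cosh t_{\max}-\cosh t_{\min}<0$ at $s=0$, which is absurd. So $\pair{p,\mathbf e}$ is constant on $\Sigma$, and $\Sigma$ is a totally umbilical round sphere.
\end{proof}

\section{Uniqueness of complete spacelike hypersurfaces}\label{complete}

\begin{theorem}\label{thmcomplete}
Let $\Sigma$ be a complete spacelike elliptic Weingarten hypersurface in a slab where \eqref{SNCC} holds for some $K\in\R$. Then $\Sigma$ is a slice, unless $K>0$ and $\Sigma$ is a round sphere of de Sitter space as in Theorem \ref{thmcompact}.
\end{theorem}

\begin{proof}
Recall that $g$ is complete and $u$ is bounded. If $K>0$, then $\Sigma$ is compact and Theorem \ref{thmcompact} applies. Let $K\leq0$, so that $\HH$ is nonincreasing, and suppose that $u$ is not constant.

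Since $\sec$ is bounded below, Omori's maximum principle \cite{Om} gives points at which $u\to\sup u$, $|\nabla u|\to0$ and $\nabla^2u\leq o(1)g$. At these points $B\leq\HH(\sup u)+o(1)$ by \eqref{shape}, so $c\leq\HH(\sup u)$. Similarly $\HH(\inf u)\leq c$. Hence $\HH\equiv c$ on the range of $u$, which forces $K=0$.

Let $w=\chi(u)$, where $\chi'=\omega^{-n/2}$. Then $w$ is bounded and Lipschitz. We claim that, at any point and for $\eta>0$ small,
\begin{equation}\label{almost}
|\nabla w|^2\leq\eta\ \text{ and }\ \bigl(\nabla^2w\leq\eta g\ \text{ or }\ \nabla^2w\geq-\eta g\bigr)\quad\Longrightarrow\quad|\Delta w|\leq C\eta^2 .
\end{equation}
In the first case \eqref{shape} gives $B\leq c+C\eta$. The derivative of $W$ at $(c,\dots,c)$ is a positive multiple of $(1,\dots,1)$, so for a suitable constant $C'$,
\[
W(c+C\eta,\dots,c+C\eta,c-C'\eta)<W(c,\dots,c).
\]
By monotonicity $B\geq c-C'\eta$. The second case is symmetric. Thus $B-c$ and $\nabla^2u$ are $O(\eta)$, and Taylor's formula for $W$ gives $\tr(B-c)=O(\eta^2)$. On the other hand, by \eqref{shape},
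\[
\tr(B-c)=\omega\Delta u+\frac{nc}2|\nabla u|^2+O(\eta^2)=\frac\omega{\chi'}\,\Delta w+O(\eta^2).
\]
This proves \eqref{almost}.

Fix $o\in\Sigma$ and let $b=(1+d(o,\cdot)^2)^{1/2}$. Since $\sec\geq0$, at each point $b$ has a smooth upper support function with gradient of norm at most $1$ and Hessian at most $2g$. For small $\eps>0$ the function
\[
w(y)-w(x)-\eps\sqrt{d(x,y)}-\eps^5b(x)
\]
attains a maximum larger than $\frac12\osc w$. At a maximum point, $d=d(x,y)$ satisfies $1/C\leq d\leq C\eps^{-2}$, with $C$ independent of $\eps$. Put $\eta=\eps d^{-3/2}$. Then $\eta\leq C\eps$, $\eps^2/d\leq C\eta$ and $\eps^5\leq C\eps\eta$.

We vary a minimizing geodesic from $x$ to $y$ as in the previous section. Moving one endpoint at a time gives $|\nabla w|^2\leq C\eta$ at both points, together with $\nabla^2w(y)\leq C\eta g$ and $\nabla^2w(x)\geq-C\eta g$. So $|\Delta w|\leq C\eta^2$ at $x$ and $y$, by \eqref{almost}. Next move both endpoints along each of $n-1$ orthonormal parallel normal fields, and then in opposite directions along the geodesic. Adding the resulting inequalities and using $\sec\geq0$, we get
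\[
\Delta w(y)-\Delta w(x)\leq-\eps d^{-3/2}+2n\eps^5 .
\]
Hence $\eta\leq C\eta^2+C\eps\eta$, which is false for small $\eps$.
\end{proof}

\begin{corollary}
Let $\Sigma$ be a complete spacelike hypersurface in a slab where \eqref{SNCC} holds. Assume that $H_2$ is a positive constant, or that $H_k$ is constant and $\Sigma$ has an elliptic point. Then $\Sigma$ is a slice or a round sphere of de Sitter space.
\end{corollary}

The hyperboloids of Minkowski space show that the slab cannot be omitted. The proof used only the completeness of $g$, so the results also apply to bounded entire spacelike graphs over a complete fiber.

\section{Non-uniqueness under the null convergence condition}\label{counter}

\begin{theorem}\label{thmcounter}
Let $3\leq k\leq n$, and suppose that $\rho'(t_0)>0$ and $(\log\rho)''(t_0)>0$. For every $K>0$ there are a smooth metric on $\Sph^n$ with $\Ric>(n-1)K$ and a spacelike graph over $\Sph^n$ in $-I\times_\rho\Sph^n$ which is strictly convex, has constant $H_k$, and is not totally umbilical. The graph can be taken in any given slab around $t_0$.
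\end{theorem}

The idea is to join two radial solutions which meet at a convex corner, and to round off the corner by shearing the fiber. Rounding off makes one principal curvature very large. For $k\geq3$ a bounded amount of shear compensates for this, so the cost in Ricci curvature tends to zero with the width of the corner.

Normalize $\tau(t_0)=0$ and put $c=\HH(0)$, so that $c>0$ and $\HH'(0)>0$. We shall solve $H_k=c^k$. Consider a metric $ds^2+\gamma_s$, where the $\gamma_s$ are metrics on $\Sph^{n-1}$, and let $m=\frac12\gamma_s^{-1}\partial_s\gamma_s$. For $u=u(s)$ with $u'=\tanh\theta$, formula \eqref{shape} shows that $B$ splits into a radial eigenvalue and a tangential block:
\begin{equation}\label{blocks}
\kappa_1=(\omega\theta'+\HH)\cosh\theta,\qquad B^\top=\omega\sinh\theta\;m+\HH\cosh\theta .
\end{equation}
These do not change if all the $\gamma_s$ are multiplied by the same constant.

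If $m$ is a scalar function of $s$, then $B^\top$ is a scalar $\kappa$, and the equation becomes
\begin{equation}\label{ode}
\omega\cosh\theta\;\theta'=F(\kappa)-\HH\cosh\theta,\qquad F(\kappa)=\frac{nc^k-(n-k)\kappa^k}{k\kappa^{k-1}}.
\end{equation}
Here $F'<0$ on $(0,\infty)$, $F(c)=c$ and $F'(c)=1-n$. Fix a compact interval $\mathcal U\subset(0,\infty)$, with $c$ in its interior, on which $F>c/2$. We call a solution $(u,m)$ of \eqref{ode} \emph{good} if $\kappa$ stays in the interior of $\mathcal U$ and $m'+m^2<-K$. The last condition says that $\Ric(\partial_s,\partial_s)>(n-1)K$.

Where $\theta>0$, equation \eqref{ode} determines $m$ smoothly from $u,u',u''$. This gives the following \emph{gluing principle}. Let $(u,m)$ be good, with $\theta>0$, on a compact interval, and let $(\tilde u,\tilde m)$ be a solution sufficiently close to it in $C^\infty$. Interpolate between $u$ and $\tilde u$ with a fixed cutoff function and recover $m$ from the equation. The result is a good solution, close to $(u,m)$, which equals $(u,m)$ near a chosen end of the interval and $(\tilde u,\tilde m)$ near the other.

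The next lemma is the only place where $k\geq3$ is used.

\begin{lemma}\label{shear}
For $\kappa_1\geq c/2$ and $b\geq0$ the equation $H_k(\kappa_1,\lambda+b,\lambda,\dots,\lambda)=c^k$ has a unique solution $\lambda=\lambda(\kappa_1,b)>0$. It is smooth, satisfies $\partial\lambda/\partial\kappa_1<0$, and tends to $0$ as $\kappa_1\to\infty$. Moreover
\[
-1\leq\lambda_b\leq0,\qquad b\,|\lambda_{bb}|\leq3k,\qquad\lambda+\frac b{n-1}\geq\lambda(\kappa_1,0).
\]
\end{lemma}

\begin{proof}
The left side is a polynomial $P(\lambda)=P_0(\lambda)+bP_1(\lambda)$ of degree at most $k$, where $P_0$ and $P_1$ have nonnegative coefficients. It is strictly increasing in $\kappa_1$ for $\lambda>0$, and $P(0)=0$ because $k\geq3$. This gives the first assertions.

We have $\lambda_b=-P_1/P'$, $P'\geq P_1$ and $\lambda P'\geq P\geq bP_1$. Hence $|\lambda_b|\leq1$ and $b|\lambda_b|\leq\lambda$. Next, $P'\lambda_{bb}=-2P_1'\lambda_b-P''\lambda_b^2$, while $\lambda P_1'\leq kP_1$ and $\lambda P''\leq kP'$. So $|\lambda_{bb}|\leq3k\lambda_b^2/\lambda$, and the second inequality follows. The third holds because, by Maclaurin's inequalities, $H_k$ does not decrease when its last $n-1$ arguments are replaced by their mean.
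\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcounter}]
Fix a large constant $\varkappa>\sqrt K$, to be specified in Step 2. Put $m_0=\varkappa\cot\varkappa s$ and $\bar s=\pi/(2\varkappa)$.

\smallskip
\emph{Step 1. The outer solution.}
Let $(u_+,m_0)$ solve \eqref{ode} with $u_+(\bar s)=\eps$ and $\theta_+(\bar s)=0$. It is even about $\bar s$. On compact subsets of $(0,\bar s]$ we have $u_+=\eps v+O(\eps^2)$ in $C^\infty$, where
\[
(v'\sin^{n-1}\varkappa s)'=-\frac{n\HH'(0)}{\omega(0)}\,v\sin^{n-1}\varkappa s,\qquad v(\bar s)=1,\quad v'(\bar s)=0 .
\]
As $s$ decreases from $\bar s$, the quantity $v'\sin^{n-1}\varkappa s$ is positive and grows as long as $v>0$. Since $\sin^{1-n}\varkappa s$ is not integrable at $0$, the function $v$ has a zero $s_1\in(0,\bar s)$ with $v'(s_1)>0$. Fix $s_2\in(s_1,\bar s)$. For small $\eps$ the solution $(u_+,m_0)$ is good on $[s_1/2,\bar s]$.

\smallskip
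\emph{Step 2. Thin caps and the inner solution.}
Let $\nu_j\geq0$ be smooth, supported in $(j^{-2}/2,j^{-2})$, with integral $1-1/j$. Define $f_j$ by
\[
f_j''+\varkappa^2f_j=-\nu_j,\qquad f_j(0)=0,\quad f_j'(0)=1 .
\]
Variation of constants shows that $f_j'>0$ on $[0,s_2]$ for large $j$, and that $jf_j\to\varkappa^{-1}\sin\varkappa s$ smoothly on compact subsets of $(0,s_2]$. Thus $m_j=f_j'/f_j$ satisfies $0<m_j\leq1/s$ and converges to $m_0$. Since $-f_j''/f_j\geq\varkappa^2$ and $(f_j')^2+\varkappa^2f_j^2\leq1$, the metric $ds^2+f_j^2g_{\Sph^{n-1}}$ has sectional curvature at least $\varkappa^2$. It is round near the pole $s=0$.

At $u=0$ the linearization of $H_k$ is a positive multiple of $\omega(0)\Delta+n\HH'(0)$. Apply the implicit function theorem to the Dirichlet problem on a small ball of the round sphere, with constant boundary values. For each small $\eps_1>0$ this gives a smooth radial solution near the pole with $u(0)=-\eps_1$. Continue it by \eqref{ode} with $m=m_j$, and call it $u_j$.

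At the pole $B=c$, so $\theta'(0)>0$. As long as $u_j<0$ the angle $\theta$ remains positive, since at a zero of $\theta$ we would have $\omega\theta'=F(\HH)-\HH>0$. Hence $\kappa\geq\HH(-\eps_1)$, and \eqref{ode} gives
\[
\theta\leq C_1\eps_1s,\qquad u_j\leq-\eps_1+C_1\eps_1s^2/2,\qquad\kappa=c+O(\eps_1),
\]
where $C_1$ depends only on $\rho$, $t_0$, $n$ and $k$. We choose $\varkappa$ so that $C_1\bar s^2<1$. Then $(u_j,m_j)$ exists and is good on $(0,s_2]$, with $u_j\leq-\eps_1/2$.

A subsequence converges smoothly on compact subsets to a good solution $(u_-,m_0)$ with $|u_-|+\theta_-=O(\eps_1)$. As before, $\theta_->0$ on $(0,s_2)$. Take $\eps$ small and then $\eps_1$ much smaller. There is a point $s_0$ near $s_1$ at which
\[
u_-(s_0)=u_+(s_0),\qquad0<\underline\theta:=\theta_-(s_0)<\overline\theta:=\theta_+(s_0)=O(\eps).
\]
From now on $\eps$ and $\eps_1$ are fixed.

\smallskip
\emph{Step 3. Rounding off the corner.}
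Let $x_1$ be a coordinate function on the unit sphere $\Sph^{n-1}$. Put $E=dx_1\otimes\nabla x_1$ and $e=\tr E=1-x_1^2$, so that $E$ has eigenvalues $e,0,\dots,0$ and $|\nabla e|^2\leq4e$. Given a positive continuous density $\varrho$ on $\Sph^{n-1}$, write $\pair{\cdot}$ for the mean with respect to it. For $\bar\kappa\in\mathcal U$ and $y\in[0,1)$ define $\beta$ and $\kappa_1>c/2$ by
\[
\beta=(n-1)y\bar\kappa/\pair e,\qquad\pair{\lambda(\kappa_1,\beta e)}=(1-y)\bar\kappa .
\]
Since $\lambda(c/2,0)>\max\mathcal U$, Lemma \ref{shear} shows that $\kappa_1$ exists, is unique, and depends smoothly on $(\varrho,\bar\kappa,y)$. The operator
\[
B^\top=\lambda(\kappa_1,\beta e)+\beta E
\]
is positive definite. It satisfies $H_k(\kappa_1,B^\top)=c^k$ at every point, and $\pair{\tr B^\top}=(n-1)\bar\kappa$. For $y=0$ we recover $B^\top=\bar\kappa$ and $\kappa_1=F(\bar\kappa)$. If $\frac12\leq\varrho\leq2$, then $\kappa_1\to\infty$ uniformly as $y\to1$. Nevertheless \emph{$B^\top$ stays bounded in $C^2(\Sph^{n-1})$}, because $\beta$ is bounded, $|\lambda_b|\leq1$, and $|\lambda_{bb}|\beta^2|\nabla e|^2\leq12k\beta$.

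Let $C_0$ be a large constant and let $\ell\leq1/C_0$ be small. Take smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ and support in $(s_0,s_0+\ell)$, such that $\chi_1=1$ near the support of $\chi_2$ and $\chi_2=1$ on some interval. For $y_0\in[0,1)$ put
\[
\bar m(s)=m_0(s)-C_0\int_{s_0}^s\chi_1,\qquad y=y_0\chi_2(s),\qquad\bar\kappa=\omega\sinh\theta\;\bar m+\HH\cosh\theta .
\]
With $\kappa_1$ and $B^\top$ as above, consider the system
\[
u'=\tanh\theta,\qquad(\omega\theta'+\HH)\cosh\theta=\kappa_1,\qquad\partial_s\varrho=\varrho\tr m,\qquad m:=\frac{B^\top-\HH\cosh\theta}{\omega\sinh\theta}.
\]
This is a smooth ordinary differential equation in $\R^2\times C^0(\Sph^{n-1})$. We start it at $s_0$ with the data of $u_-$ and with $\varrho=1$. The resulting $m$ is smooth on its domain, and $\pair{\tr m}=(n-1)\bar m$.

As long as $\underline\theta/2\leq\theta\leq2\overline\theta$ and $\frac12\leq\varrho\leq2$, we have $\bar\kappa\in\mathcal U$, because $\eps$ is small. Moreover $\theta'\geq-C$ and $\|m\|_{C^2(\Sph^{n-1})}\leq C$, with $C$ independent of $C_0$, $\ell$ and $y_0$. For small $\ell$ the solution can therefore leave this region only through $\theta=2\overline\theta$.

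Consider the set of those $y_0$ for which $\theta<2\overline\theta$ on $[s_0,s_0+\ell]$ and $\theta(s_0+\ell)<\overline\theta$. It is relatively open and contains $0$. It contains no $y_0$ near $1$, since then $\theta'$ is arbitrarily large where $\chi_2=1$. For $y_0$ in this set, $\theta\leq\overline\theta+C\ell$ throughout. So at the first $y_0$ outside it, the solution exists on $[s_0,s_0+\ell]$ and $\theta(s_0+\ell)=\overline\theta$. We use this value of $y_0$.

Continue beyond $s_0+\ell$ by \eqref{ode} with $m=\bar m$. As $\ell\to0$, the continuation converges to $(u_+,m_0)$ on a fixed interval to the right of $s_0$, and there we glue it to $(u_+,m_0)$. To the left of $s_0$ we use $(u_-,m_0)$. This defines smooth $u$ and $m$ for $s\in[s_0/2,\bar s]$. They form a good solution outside the support of $\chi_2$, provided that $C_0\ell$ is small.

Define $\gamma_s$ by $\partial_s\gamma_s=2\gamma_s(m\,\cdot,\cdot)$, with $\gamma_{s_0}$ the unit round metric. This makes sense because each $m$ is a pointwise combination of the identity and $E$. On $[s_0,s_0+\ell]$ the metric $\gamma_s$ has volume density $\varrho$ and is $O(\ell)$-close to the round metric in $C^2$. Elsewhere it changes only by scale. Hence $\Ric_{\gamma_s}>0$ for all $s$, and $\Ric_{\gamma_s}\geq\frac12\gamma_s$ on $[s_0,s_0+\ell]$.

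Put $J=\diver m-d\tr m$, computed with $\gamma_s$. Let $\psi(s,\cdot)$ be the solution with mean zero of
\[
\Delta_{\gamma_s}\psi=\pair{\partial_s\tr m}-\partial_s\tr m,
\]
where means are now taken with respect to $\gamma_s$. Then $\psi$ is smooth, and $\psi$ and $J$ vanish outside the support of $\chi_2$. We claim that, on all of $[s_0/2,\bar s]\times\Sph^{n-1}$,
\begin{equation}\label{ricci}
-\partial_s\tr m-|m|^2-\Delta_{\gamma_s}\psi-\Ric_{\gamma_s}^{-1}(J,J)>(n-1)K .
\end{equation}
Outside the support of $\chi_2$ this is the condition $m'+m^2<-K$. On the support,
\[
\pair{\partial_s\tr m}=(n-1)\bar m'-\pair{(\tr m)^2}+\pair{\tr m}^2\leq-(n-1)C_0,
\]
while $|m|$ and $|J|$ are bounded independently of $C_0$ and $\ell$. So \eqref{ricci} holds if we fix first $C_0$ large and then $\ell$ small.

\smallskip
\emph{Step 4. Collapsing the cross sections.}
For small $\eta>0$ consider
\[
g_\eta=L^2ds^2+\eta^2e^{2\phi}\gamma_s,\qquad L=1+\eta^2\psi,
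\]
where $\phi=\phi(s,x)$ is to be chosen so that the graph of the same function $u$ has $H_k=c^k$. The level sets of $s$ have unit normal $\mathbf n=L^{-1}\partial_s$ and shape operator $\tilde m=L^{-1}(m+\partial_s\phi)$. For a unit tangential vector $X$,
\[
\nabla^2u(\mathbf n,\mathbf n)=\mathbf n(u'/L),\qquad\nabla^2u(\mathbf n,X)=X(u'/L)=O(\eta),
\]
and the tangential block of $\nabla^2u$ is $(u'/L)\tilde m$. Hence $H_k$ is a smooth function of $(s,x,\phi,\partial_s\phi,\eta)$, up to $\eta=0$, and involves no tangential derivatives of $\phi$.

By \eqref{blocks}, $H_k=c^k$ when $\eta=0$ and $\partial_s\phi=0$. On $[s_0,s_0+\ell]$ its derivative with respect to $\partial_s\phi$ is then positive, because $B>0$ and $\theta>0$. So on that interval the equation is solved by an ordinary differential equation $\partial_s\phi=\Phi(s,x,\phi,\eta)$, where $\Phi$ vanishes for $\eta=0$ and outside the support of $\chi_2$. Take the solution with $\phi=0$ for $s\leq s_0$, and extend it independently of $s$ for $s\geq s_0+\ell$. Then $\phi\to0$ in $C^\infty$ as $\eta\to0$. For small $\eta$ the graph is strictly convex and has $H_k=c^k$ exactly.

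Denote the metric of the level sets by $\tilde\gamma=\eta^2e^{2\phi}\gamma_s$. For tangential $Y$, the Riccati, Codazzi and Gauss equations give
\begin{gather*}
\Ric(\mathbf n,\mathbf n)=-\mathbf n(\tr\tilde m)-|\tilde m|^2-L^{-1}\Delta_{\tilde\gamma}L,\qquad\Ric(\mathbf n,Y)=(\diver\tilde m-d\tr\tilde m)(Y),\\
\Ric(Y,Y)=\Ric_{\tilde\gamma}(Y,Y)+O(\eta^2)\,\gamma_s(Y,Y).
\end{gather*}
As $\eta\to0$, the quadratic form $\Ric-(n-1)Kg_\eta$, evaluated on $a\partial_s+Y$, therefore converges uniformly to
\[
a^2\bigl(-\partial_s\tr m-|m|^2-\Delta_{\gamma_s}\psi-(n-1)K\bigr)+2aJ(Y)+\Ric_{\gamma_s}(Y,Y).
\]
This form is positive definite by \eqref{ricci}. So $\Ric>(n-1)Kg_\eta$ for all small $\eta$.

\smallskip
\emph{Step 5. Closing up.}
For large $j$ in the subsequence of Step 2, glue $(u_j,m_j)$ to $(u_-,m_0)$ on $[s_0/4,s_0/2]$. Extend $f=f_j$ from $[0,s_0/4]$ across this interval by $f'/f=m$. There $f=O(1/j)$ and $m$ is bounded in $C^1$, so the tangential Ricci curvature $(n-2)f^{-2}-m'-(n-1)m^2$ is large. The radial Ricci curvature exceeds $(n-1)K$ because the solution is good.

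Near $s_0/2$ the metric $ds^2+f^2g_{\Sph^{n-1}}$ coincides with $g_\eta$ for a value $\eta=O(1/j)$. We thus obtain a metric with $\Ric>(n-1)K$ on the ball $\{s\leq\bar s\}$, together with a strictly convex solution of $H_k=c^k$. Near $\bar s$ the metric has the form $ds^2+\sin^2(\varkappa s)\,\gamma$ with $\gamma$ independent of $s$, and $u=u_+$ is even about $\bar s$. Doubling the ball gives a smooth metric and a smooth solution on $\Sph^n$, with $u=O(\eps)$. At $s=\bar s$ we have $\kappa=\HH(\eps)>c>F(\kappa)=\kappa_1$, so the graph is not totally umbilical.
\end{proof}

\section{Further results for compact spacelike hypersurfaces}\label{further}

Fix $\rho$, $n$ and $1\leq k\leq n$. We say that \emph{uniqueness holds} over a class of compact fibers if, for each $\p^n$ in the class, every compact spacelike hypersurface of $-I\times_\rho\p^n$ with constant $H_k$ is a slice.

\begin{corollary}\label{sharp}
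Assume that $\rho'$ does not vanish on $I$, and let $K\geq0$.
\begin{itemize}
\item[(i)] Uniqueness holds over the fibers with $\sec>K$ if and only if $\rho^2(\log\rho)''\leq K$.
\item[(ii)] For $k\leq2$, uniqueness holds over the fibers with $\Ric>(n-1)K$ if and only if $\rho^2(\log\rho)''\leq K$.
\item[(iii)] For $k\geq3$, uniqueness holds over the fibers with $\Ric>(n-1)K$ if and only if $(\log\rho)''\leq0$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume $\rho'>0$. By Section \ref{prel}, a compact hypersurface with constant $H_k$ is then elliptic Weingarten, with $H_k=c^k$ and $H_1\geq c>0$. Part (iii) follows from Theorem \ref{thmcounter} and \cite[Theorem 5]{AIR}. Sufficiency in (i) follows from Theorem \ref{thmcomplete}.

Sufficiency in (ii) follows from the Minkowski formulae, as in \cite{Mo,ABC,AC}. Let $Y=\rho\,\partial_t$, let $p=-\pair{Y,N}>0$, and let $N^*$ be the component of $N$ tangent to the fiber. With respect to the induced metric, $\nabla Y^\top=\rho'-pB$. Integrating the divergences of $Y^\top$ and $(nH_1-B)Y^\top$ and using the Codazzi equation, we get
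\[
\int_\Sigma(pH_1-\rho')=0,\qquad n(n-1)\int_\Sigma(pH_2-\rho'H_1)=\int_\Sigma p\,\mathcal N,
\]
where $\mathcal N=\Ric_\p(N^*,N^*)-(n-1)(\log\rho)''\sinh^2\theta$ is positive wherever $\theta\neq0$. Hence
\[
\int_\Sigma p\,\mathcal N=n(n-1)\int_\Sigma\bigl(p(H_2-cH_1)-\rho'(H_1-c)\bigr).
\]
The last integrand equals $p(H_2-H_1^2)\leq0$ if $k=1$, and $-(pc+\rho')(H_1-c)\leq0$ if $k=2$. So $\theta\equiv0$ and $\Sigma$ is a slice.

For necessity in (i) and (ii), suppose that $K_0=\rho^2(\log\rho)''(t_0)>K$. Take as fiber the round sphere of curvature $K'$, and regard $K'$ as a parameter. The slice $t=t_0$ solves $H_k=\HH(t_0)^k$ for every $K'$, and the linearized operator is a positive multiple of $K'\Delta_{\Sph^n}+nK_0$. On rotationally symmetric functions, a simple eigenvalue of this operator crosses zero transversally at $K'=K_0$, with a nonconstant eigenfunction. The theorem on bifurcation from a simple eigenvalue \cite{CR} gives nonconstant solutions with $K'$ arbitrarily close to $K_0$, and so with $K'>K$.
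\end{proof}

\begin{remark}
When $\rho'$ changes sign, Theorem \ref{thmcomplete} still applies, but two cases are not decided here. One is that of hypersurfaces on which the equation is not elliptic, such as those with negative constant $H_2$. The other is that of positive constant $H_2$ under \eqref{NCC} alone; for fibers of constant curvature and $n\geq3$ this is settled in \cite[Theorem 7.2]{AC}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} A. D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. \textbf{58} (1962), 303--315.

\bibitem{ABC} L. J. Al\'ias, A. Brasil Jr. and A. G. Colares, \emph{Integral formulae for spacelike hypersurfaces in conformally stationary spacetimes and applications}, Proc. Edinb. Math. Soc. \textbf{46} (2003), 465--488.

\bibitem{AC} L. J. Al\'ias and A. G. Colares, \emph{Uniqueness of spacelike hypersurfaces with constant higher order mean curvature in generalized Robertson-Walker spacetimes}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007), 703--729.

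\bibitem{AIR} L. J. Al\'ias, D. Impera and M. Rigoli, \emph{Spacelike hypersurfaces of constant higher order mean curvature in generalized Robertson-Walker spacetimes}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 365--383. Theorem numbers refer to arXiv:1109.6477.

\bibitem{ARS} L. J. Al\'ias, A. Romero and M. S\'anchez, \emph{Uniqueness of complete spacelike hypersurfaces of constant mean curvature in generalized Robertson-Walker spacetimes}, Gen. Relativity Gravitation \textbf{27} (1995), 71--84.

\bibitem{AnC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. \textbf{349} (2019), 1151--1197.

\bibitem{Ch} S. Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975), 289--297.

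\bibitem{CN} T. H. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci curvature bounds and applications}, Geom. Funct. Anal. \textbf{23} (2013), 134--148.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{Ga} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

\bibitem{Mo} S. Montiel, \emph{Uniqueness of spacelike hypersurfaces of constant mean curvature in foliated spacetimes}, Math. Ann. \textbf{314} (1999), 529--553.

\bibitem{Om} H. Omori, \emph{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

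\end{thebibliography}

\end{document}
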